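\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A short proof of Hochman's necessary condition\\ for the ratio ergodic theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hochman proved that if Hopf's ratio ergodic theorem holds along an almost central sequence $\{F_n\}$ in a countable group, then $\{EF_n\}$ has the Besicovitch covering property for some finite set $E$. We give a short proof, which uses one rank-one action and two explicit non-negative functions.

Like the original argument, ours takes the sets to be symmetric and increasing. We show by example that the theorem is false if either assumption is dropped. Without them, our proof still gives the weak Besicovitch property.
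\end{abstract}

\section{Introduction}

Throughout, $G$ is a countable group and $F_1,F_2,\ldots$ are non-empty finite subsets of $G$. Given a measure-preserving left action $\{T^g\}_{g\in G}$ on a measure space $(X,\mu)$, a finite set $F\subseteq G$ and functions $\varphi,\psi$ on $X$, write
\[
S_F\varphi=\sum_{g\in F}\varphi\circ T^g,\qquad
R_F(\varphi,\psi)=\frac{S_F\varphi}{S_F\psi}.
\]
The sequence $\{F_n\}$ \emph{satisfies the ratio ergodic theorem} if the following holds whenever the action is ergodic, $\mu$ is non-atomic, and $\varphi,\psi\in L^1(\mu)$ with $\int\psi\neq0$: at almost every point, $R_{F_n}(\varphi,\psi)$ is defined for all large $n$ and tends to $\int\varphi/\int\psi$.

Hopf's theorem \cite{Hopf} is the case of the intervals $[1,n]$ in $\Z$. In higher rank the shape of the sets matters. The cubes $[0,n]^d$ fail for $d\geq2$, by an example of Brunel and Krengel \cite{Krengel}. The cubes $[-n,n]^d$ work, as shown by Feldman \cite{Feldman} under a conservativity assumption and by Hochman \cite{H10} in general. The two cases are distinguished by the Besicovitch covering property (Definition \ref{def:B}). Becker \cite{Becker} used this property to prove a ratio maximal inequality, and a converse appears in \cite{H10}. In \cite{H13} Hochman derived the property, up to a bounded enlargement of the sets, from the ratio ergodic theorem itself. Our purpose is to give a short proof of that result.

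Following \cite{H13}, call $\{F_n\}$ \emph{almost central} if for each finite $D\subseteq G$ there is a finite $K\subseteq G$ such that $F_nD\subseteq KF_n$ for all $n$. (It is enough to check singletons $D$.) All sequences in abelian groups have this property, and so do sequences of word balls.

\begin{thm}\label{thm:main}
Let $\{F_n\}$ be almost central and satisfy the ratio ergodic theorem. Then there is a finite $E_0\subseteq G$ such that for every finite $E\supseteq E_0$:
\begin{enumerate}
\item[(a)] if the sets $F_n$ are symmetric and increasing, $\{EF_n\}$ is Besicovitch;
\item[(b)] with no further assumption, $\{EF_n\}$ is weakly Besicovitch.
\end{enumerate}
\end{thm}

Part (a) is the main theorem of \cite{H13}. The statement printed there as Theorem 1.1 omits the words ``symmetric and increasing'', but the proof uses both. Symmetry, together with $1_G\in F_n$, is assumed in Section 2.2 of that paper. Monotonicity is needed in the proof of its Lemma 2.6(i), where $F_{n(j)}$ is replaced by $F_{n(i)}$ for $i>j$. (Numbering refers to the arXiv version.) Neither assumption can be removed, so (a) is the form in which the theorem is true:

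\begin{thm}\label{thm:examples}
The abelian group $\bigoplus_{n=1}^\infty\Z/3\Z$ contains an increasing sequence of finite sets, and also a sequence of finite symmetric sets, each with the following properties. The sets $F_n$ contain $0$ and satisfy the ratio ergodic theorem, but $\{EF_n\}$ is not Besicovitch for any finite $E$.
\end{thm}

Our proof of Theorem \ref{thm:main} keeps Hochman's geometric idea: place many copies of a tower so that no copy sees another through its averaging set, while all of them see one small set. In \cite{H13} the action and the functions are built together, and the ratios are pushed alternately above $1$ and below $-1$. This requires control of the sums from earlier stages, and two lemmas to position the small set and the copies. Further randomizing stages, which are only sketched, are then inserted to obtain ergodicity.

We make the ratios unbounded instead, by adding up non-negative functions of small integral, as in the usual proof of Banach's principle. The terms cannot cancel, so no sums are carried from stage to stage, and it does not matter whether the small set overlaps the tower. The functions are given by a formula after the action has been built. The action is a standard $(C,F)$-action in the sense of del Junco and Danilenko \cite{dJ,Dan}, and it is ergodic by Kolmogorov's zero--one law, the only outside result the proof uses. Symmetry and monotonicity play no part in the construction, which also shortens the application to $\bigoplus_{n=1}^\infty\Z$.

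Theorem \ref{thm:main} is proved in Sections \ref{sub:comb} and \ref{sub:div}, and Section \ref{sub:app} recovers the two general applications in \cite{H13}. Section \ref{sec:examples}, which is not needed for any of this, proves Theorem \ref{thm:examples}.

\section{Necessity of the covering property}

\subsection{Separated families}\label{sub:comb}

By a \emph{family} we mean a collection of translates $\{F_{n(g)}g\}_{g\in A}$ indexed by a finite set $A\subseteq G$. Its \emph{multiplicity} is the largest number of its members that have a point in common.

\begin{defn}\label{def:B}
$\{F_n\}$ is \emph{Besicovitch} if, for some $M$, every family $\{F_{n(g)}g\}_{g\in A}$ has a subfamily of multiplicity at most $M$ that covers $A$. It is \emph{weakly Besicovitch} if, for some $M$, every family in which $g'\notin F_{n(g)}g$ for all distinct $g,g'\in A$ has multiplicity at most $M$.
\end{defn}

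The weak property is familiar for balls in metric spaces; see \cite{LR,Aldaz}. We will work with a thickened version of it.

\begin{defn}
Let $D\subseteq G$ be finite. A family $\{F_{n(g)}g\}_{g\in A}$ is \emph{$D$-separated} if for all distinct $g,g'\in A$,
\[
F_{n(g)}Dg\cap Dg'=\emptyset,\qquad\text{or equivalently}\qquad g'g^{-1}\notin D^{-1}F_{n(g)}D.
\]
\end{defn}

Separation is inherited by subfamilies and preserved by right translation.

\begin{lem}\label{lem:greedy}
Let $\{F_n\}$ be almost central. Suppose that for some finite $D$ and some $M$, all $D$-separated families have multiplicity at most $M$. Then the conclusion of Theorem \ref{thm:main} holds.
\end{lem}

\begin{proof}
Choose a finite $K$ with $F_nD\subseteq KF_n$ for all $n$, and let $E\supseteq E_0=D^{-1}K\cup F_1^{-1}$ be finite. Then
\begin{equation}\label{eq:E}
D^{-1}F_nD\subseteq EF_n\qquad\text{for all }n.
\end{equation}
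If $\{F_{n(g)}g\}$ is $D$-separated, then $\{EF_{n(g)}g\}$ has multiplicity at most $M|E|$, because $y\in EF_{n(g)}g$ means that $e^{-1}y\in F_{n(g)}g$ for some $e\in E$. Together with \eqref{eq:E}, this proves (b).

For (a), apply the classical greedy selection to a family $\{EF_{n(g)}g\}_{g\in A}$. Go through $A$ in order of non-increasing $n(g)$, and keep $g$ unless it lies in $EF_{n(g')}g'$ for some $g'$ already kept. The kept sets cover $A$, since $1_G\in EF_1\subseteq EF_n$. If $g'$ is kept before $g$, then $gg'^{-1}\notin D^{-1}F_{n(g')}D$ by \eqref{eq:E}. This set is symmetric and contains $D^{-1}F_{n(g)}D$, so also $g'g^{-1}\notin D^{-1}F_{n(g)}D$. Thus the kept indices define a $D$-separated family, and the cover has multiplicity at most $M|E|$.
\end{proof}

\subsection{Divergence}\label{sub:div}

\begin{thm}\label{thm:div}
Let $\{F_n\}$ be almost central. Suppose that for every finite $D\subseteq G$ there are $D$-separated families of arbitrarily large multiplicity. Then there are an ergodic measure-preserving action of $G$ on a non-atomic $\sigma$-finite space $(X,\mu)$ and non-negative $\varphi,\psi\in L^1(\mu)$, with $\int\psi=1$, such that $R_{F_n}(\varphi,\psi)$ diverges almost everywhere.
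\end{thm}

Theorem \ref{thm:main} follows at once: if the ratio ergodic theorem holds, then the hypothesis of Theorem \ref{thm:div} fails for some $D$, and Lemma \ref{lem:greedy} applies. The same two statements give the sharper form \cite[Theorem 2.7]{H13}, which asserts almost everywhere divergence.

\begin{proof}
\emph{The parameters.} Enumerate $G$ as $g_1=1_G,g_2,\ldots$, and put $G_0=\{1_G\}$. Suppose that the finite set $D=G_{k-1}$ has been defined. By almost centrality there is a finite set $H_k$ with
\begin{equation}\label{eq:H}
F_nD^{-1}\subseteq H_k^{-1}F_n\qquad\text{for all }n.
\end{equation}
Next choose a $D$-separated family $\{F_{n_k(c)}c\}_{c\in C_k}$ such that
\begin{enumerate}
\item[(i)] every member contains $1_G$;
\item[(ii)] the sets $Dc$, $c\in C_k$, are pairwise disjoint;
\item[(iii)] $|C_k|\geq2^k|D||H_k|$.
\end{enumerate}
To find one, take a $D$-separated family of very large multiplicity, keep the members through a point where the multiplicity is attained, and translate this point to $1_G$. Each $Dc$ meets at most $|D|^2$ of the sets $Dc'$, so a maximal subfamily satisfying (ii) retains at least a $|D|^{-2}$ fraction of the members. Finally, let $\Gamma_k$ be a finite set containing $g_1,\ldots,g_k$ and all the sets $F_{n_k(c)}$, and put
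\[
G_k=\Gamma_kG_{k-1}C_k.
\]

\emph{The action.} For $k\geq0$ let
\[
X_k=G_k\times C_{k+1}\times C_{k+2}\times\cdots.
\]
Give each element of $G_k$ mass $1/(|C_1|\cdots|C_k|)$, give each remaining factor its uniform probability measure, and take the product measure. It is non-atomic because $|C_j|\geq2$. We call the first coordinate of a point of $X_k$ its \emph{position} in $X_k$. By (ii), the map
\[
(h,c_k,c_{k+1},\ldots)\mapsto(hc_k,c_{k+1},\ldots)
\]
identifies $X_{k-1}$, preserving measure, with the set of points of $X_k$ whose position is in $G_{k-1}C_k$. Let $(X,\mu)$ be the increasing union of the $X_k$, and note that $\mu(X_0)=1$. Define
\[
T^g(h,c_{k+1},\ldots)=(gh,c_{k+1},\ldots)\qquad\text{whenever }h,gh\in G_k.
\]
This rule respects the identifications, since left and right multiplication commute. It is defined on all of $X_{k-1}$ when $g\in\Gamma_k$, hence for all large $k$. It therefore gives an action of $G$ on $X$. The action preserves $\mu$ because all positions in $X_k$ have equal mass.

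Two points of $X_0$ that differ in finitely many coordinates differ only in position when viewed in $X_k$ for large $k$, so they lie on one orbit. An invariant set therefore meets $X_0$ in a tail event, which has measure $0$ or $1$ by Kolmogorov's law. Every orbit meets $X_0$, since a position in $X_k$ can be moved into $C_1\cdots C_k$. Hence the action is ergodic.

\emph{The functions.} Let $Y_k$ be the set of points of $X_k$ with position in $H_k$, and set
\[
\psi=1_{X_0},\qquad\varphi=\sum_{k\geq1}k\,|G_{k-1}|\,1_{Y_k}.
\]
Since $\mu(Y_k)\leq|H_k|/|C_k|$, condition (iii) gives $\int\varphi\leq\sum k2^{-k}<\infty$.

Fix $x\in X$ and any $k$ large enough that $x\in X_{k-1}$, and write $D=G_{k-1}$. The position of $x$ in $X_k$ is $dc$ for some $d\in D$ and $c\in C_k$. Put $F=F_{n_k(c)}\subseteq\Gamma_k$. For $f\in F$, the point $T^fx$ lies in $X_k$ at position $fdc$. If this point belongs to $X_0\subseteq X_{k-1}$, then $fdc\in DC_k$, and separation forces $fdc\in Dc$. Therefore
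\[
S_F\psi(x)\leq|D|.
\]
On the other hand, (i) and \eqref{eq:H} give $1_G\in Fc=(Fd^{-1})dc\subseteq H_k^{-1}Fdc$. So $fdc\in H_k$ for some $f\in F$, and
\[
S_F\varphi(x)\geq k|D|.
\]
For almost every $x$ all the sums $S_{F_n}\varphi(x)$ are finite, so the last inequality forces the index $n_k(c)$ to tend to infinity with $k$. At that index the ratio is at least $k$, or else has denominator zero. Hence the ratios diverge at $x$.
\end{proof}

One can make $\mu$ infinite by taking $|\Gamma_k|\geq k|C_1|\cdots|C_k|$, which gives $\mu(X_k)\geq k$.

\subsection{Word balls and the group $\Z^\infty$}\label{sub:app}

Let $B_n$ be the balls for a finite symmetric generating set of $G$. If a subsequence $\{B_{n(i)}\}$ satisfies the ratio ergodic theorem, then Theorem \ref{thm:main}(a) with $E=B_m$ shows that $\{B_{m+n(i)}\}$ is Besicovitch for all large $m$. This is \cite[Theorem 1.3]{H13}.

The other application, \cite[Theorem 1.2]{H13}, concerns sequences that need not be symmetric or increasing. It follows directly from Theorem \ref{thm:div}. The selection below takes the place of the result from \cite{H07} used in the original proof.

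\begin{cor}[Hochman]
No sequence in $\Z^\infty=\bigoplus_{n=1}^\infty\Z$ satisfies the ratio ergodic theorem.
\end{cor}

\begin{proof}
Write $\Z^m$ for the subgroup of the first $m$ coordinates. If all $F_n$ lie in one $\Z^m$, let $\Z^\infty$ act on $\mathbb{R}$ by a dense group of translations, with $\Z^m$ acting trivially. This action is ergodic and $R_{F_n}(\varphi,\psi)=\varphi/\psi$, so the ratio ergodic theorem fails.

Otherwise, fix a finite $D\subseteq\Z^{m_0}$. We choose $n_i$, $c_i$ and $m_i>m_{i-1}$ in turn, with $-c_i\in F_{n_i}\subseteq\Z^{m_i}$ and $c_i\notin\Z^{m_{i-1}}$. At step $i$ the earlier $c_j$ are linearly independent modulo $\Z^{m_0}$, so some homomorphism $\lambda:\Z^\infty\to\mathbb{Q}$ vanishes on $D$ and equals $1$ at each of them. Pick $F_{n_i}\not\subseteq\Z^{m_{i-1}}$, and let $-c_i$ maximize $\lambda$ on $F_{n_i}\setminus\Z^{m_{i-1}}$.

For $j<i$ and $u\in D-D$, the elements $\pm(c_j-c_i)+u$ lie outside $\Z^{m_{i-1}}$. Thus $c_i-c_j+u\notin F_{n_j}$, while $c_j-c_i+u\notin F_{n_i}$ by maximality. So $\{F_{n_i}+c_i\}_{i\leq\ell}$ is $D$-separated for every $\ell$. All its members contain $0$, and Theorem \ref{thm:div} applies.
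\end{proof}

\section{Sequences that are not symmetric or not increasing}\label{sec:examples}

We now prove Theorem \ref{thm:examples}. The examples exploit the known gap between domination and fractional domination in tournaments (see \cite{HLNT}). Covering needs the first, while a maximal inequality needs only the second.

\subsection{The two sequences}

A tournament is a set of vertices in which, for distinct $u,v$, exactly one of $u\to v$ and $v\to u$ holds. Erd\H{o}s \cite{Erdos} proved that for every $k$ there is a finite tournament $V_k$ with the following property: for any set of at most $k$ vertices, some vertex $u$ satisfies $u\to v$ for all $v$ in the set.

Let $Q_k=(\Z/3\Z)^{V_k}$, with standard basis $\{e_v\}$, and put
\[
G=\bigoplus_{k\geq1}Q_k,\qquad L_k=Q_1\oplus\cdots\oplus Q_k,\qquad L_0=\{0\}.
\]
If $u\to v$, call $e_u-e_v\in Q_k$ an \emph{arc with head $v$}. An arc is determined by its support, and the negative of an arc is not an arc. In the two examples, the sets of \emph{level} $k$ are respectively:
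\begin{enumerate}
\item[(I)] the single set $L_{k-1}+(Q_k\setminus\{\text{arcs}\})$;
\item[(II)] the sets $L_{k-1}+(Q_k\setminus\{\pm\alpha:\alpha\text{ an arc with head }v\})$, one for each $v\in V_k$.
\end{enumerate}
In either case let $\{F_n\}$ list the sets in order of level. A set of level $k$ is a union of cosets of $L_{k-1}$, and it lies between $L_{k-1}$ and $L_k$. Sequence (I) is therefore increasing, and the sets in (II) are symmetric.

\begin{lem}\label{lem:notB}
In both cases, $\{E+F_n\}$ is not Besicovitch for any finite $E$.
\end{lem}

\begin{proof}
We may assume $E\neq\emptyset$. For large $k$ we have $E\subseteq L_{k-1}$, so $E+F=F$ for all $F$ of level $k$. For $v\in V_k$, let $F(v)$ be the only set of level $k$ in case (I), and the set belonging to $v$ in case (II). Every $F(v)+e_v$ contains $0$, and it omits $e_u$ whenever $u\to v$. So more than $k$ of these sets are needed to cover $\{e_v:v\in V_k\}$, and every subcover has multiplicity greater than $k$.
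\end{proof}

\subsection{A maximal inequality}

\begin{lem}\label{lem:heavy}
Let $q$ be a finite measure on $L_k$ and let $\emptyset\neq B\subseteq L_k$. Suppose each $a\in B$ is assigned a set $F(a)$ of level $k$. Then $q(F(a)+a)\geq q(B)/6$ for some $a\in B$.
\end{lem}

\begin{proof}
Say that $a,b\in B$ are \emph{linked} if $b\in F(a)+a$ or $a\in F(b)+b$. Let $z$ be the $Q_k$-component of $b-a$. In case (I) all pairs are linked, since $z$ and $-z$ are not both arcs. In case (II), let $v(a)$ be the vertex that defines $F(a)$, and color $a$ by its $v(a)$-coordinate. If $a,b$ are not linked, then $z$ is, up to sign, both an arc with head $v(a)$ and an arc with head $v(b)$. Hence $v(a)=v(b)$ and $z$ is non-zero at this vertex, so $a$ and $b$ have different colors.

In both cases, then, there is a set $B'\subseteq B$ with $q(B')\geq q(B)/3$ in which all pairs, equal or not, are linked. Consequently
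\[
\sum_{a\in B'}q(\{a\})\,q(F(a)+a)\geq\tfrac12q(B')^2.
\]
Unless $q(B)=0$, when there is nothing to prove, some $a\in B'$ has $q(F(a)+a)\geq q(B')/2$.
\end{proof}

\begin{lem}\label{lem:max}
Let $p,q$ be finite measures on $L_k$. Let $B$ be the set of $a\in L_k$ such that $p(F+a)>q(F+a)$ for some $F$ of level at most $k$. Then $q(B)\leq7p(L_k)$.
\end{lem}

\begin{proof}
We use induction on $k$; for $k=0$ the set $B$ is empty. Let $B^*$ consist of those $a\in B$ for which $F$ can be taken of level exactly $k$. If $B^*\neq\emptyset$, Lemma \ref{lem:heavy} gives a translate $U\subseteq L_k$ of a set of level $k$ with $q(B^*)\leq6q(U)$ and $q(U)<p(U)$. If $B^*=\emptyset$, let $U=\emptyset$. Either way,
\[
q(B^*\cup U)\leq7p(U).
\]
The rest of $L_k$ is a union of cosets $P$ of $L_{k-1}$. The points of $B\cap P$ come from sets of level less than $k$, so the induction hypothesis, translated to $P$, gives $q(B\cap P)\leq7p(P)$. Adding these inequalities completes the proof.
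\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
By Lemma \ref{lem:notB}, it remains to prove the ratio ergodic theorem for (I) and (II). We follow the standard scheme, as in \cite{Feldman,H10}. Fix an ergodic action. After restricting to the union of the translates of the supports of the functions concerned, we may assume that $\mu$ is $\sigma$-finite. Fix a strictly positive $\psi\in L^1(\mu)$.

For $\varphi\in L^1(\mu)$ and $t>0$, let $Z_k$ be the set where $S_F|\varphi|>tS_F\psi$ for some $F$ of level at most $k$. Lemma \ref{lem:max}, applied to $p(\{a\})=|\varphi|(T^ax)$ and $q(\{a\})=t\psi(T^ax)$, gives
\[
t\,S_{L_k}(\psi1_{Z_k})\leq7\,S_{L_k}|\varphi|.
\]
Integrating, dividing by $|L_k|$ and letting $k\to\infty$, we obtain
\[
\int_{\{\sup_nR_{F_n}(|\varphi|,\psi)>t\}}\psi\,d\mu\leq\frac7t\,\|\varphi\|_1.
\]
It follows that the functions $\varphi$ with $R_{F_n}(\varphi,\psi)\to\int\varphi/\int\psi$ almost everywhere form a closed subspace of $L^1(\mu)$. This subspace contains $\psi$. It also contains $\tau-\tau\circ T^g$ for all $\tau\in L^1(\mu)$ and $g\in G$, because $F_n+g=F_n$ for large $n$. A bounded function that annihilates all these differences is invariant, hence constant, and it is zero if it also annihilates $\psi$. By the Hahn--Banach theorem the subspace is all of $L^1(\mu)$. For a general denominator $\theta$ with $\int\theta\neq0$, divide $R_{F_n}(\varphi,\psi)$ by $R_{F_n}(\theta,\psi)$.
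\end{proof}

\end{document}
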